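\documentclass[11pt]{amsproc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\aut}{{\sf Aut}}
\newcommand{\sym}{{\sf Sym}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{{\bf C}}
\newcommand{\one}{{\bf 1}}
\newcommand{\sg}[1]{\langle {#1}\rangle}

\begin{document}

\title[Isomorphism of cyclic objects]{The isomorphism problem for cyclic objects given by an equality test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that isomorphism of cyclic objects of any kind on $n$ points can be decided in quasipolynomial time, and in polynomial time for almost all $n$, provided only that equality of objects can be tested. A fixed list of permutations cannot achieve this: it must have exponential size, already for cyclic codes over rings.
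\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega=\Z_n$ and let $c$ be the shift $\omega\mapsto\omega+1$. By a \emph{class of objects} on $\Omega$ we mean any set on which $\sym(\Omega)$ acts. Graphs, designs, codes and polynomials in $n$ variables are examples. Two objects are \emph{isomorphic} if they lie in one orbit, the stabilizer of $X$ is $\aut(X)$, and $X$ is \emph{cyclic} if $X^c=X$. The isomorphism problem for cyclic objects in this generality goes back to Babai \cite{babai}. A set $S$ of permutations is a \emph{solving set for $X$} if every cyclic object isomorphic to $X$ equals $X^s$ for some $s\in S$. It is a solving set for a class if it is one for each cyclic member of the class.

P\'alfy \cite{palfy} proved that the multipliers form a solving set for every class exactly when $n=4$ or $\gcd(n,\varphi(n))=1$. The orders $p^2$ and $pq$ were treated in \cite{HJP} and \cite{huffman}; see also \cite{brand,GG}. For arbitrary $n$, Muzychuk constructed small solving sets for circulant digraphs \cite{mu04} and showed that they also serve for semisimple cyclic codes \cite{mu11}.

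For arbitrary objects and arbitrary $n$ three results are known. Every cyclic object has a solving set of size at most $\varphi(n)$ \cite{mu99}. Such a set can be found in polynomial time if generators of $\aut(X)$ are given \cite{MP1}. Finally, Muzychuk and Ponomarenko \cite{MP2} found a solvable group, in general of exponential order, that is a solving set for every class. They deduced an isomorphism test that is polynomial in the size of the objects written out in full.

Many objects are far too large to be written out. Some, such as subspaces over a small field, have enough structure for a search in a solvable group \cite{luks92}. For others, such as a polynomial given by a circuit, little is available beyond a test of equality. Our main result is that this is always enough.

Let $a(n)$ be the largest exponent with which a prime $p$ satisfying $\gcd(p-1,n)>1$ occurs in $n$. If there is no such prime, put $a(n)=1$. In running times a test counts as one operation.

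\begin{thm}\label{main}
There is a deterministic algorithm that constructs a minimal solving set for a cyclic object $X$ on $n$ points in time $n^{O(a(n)^3)}$, and that uses $X$ only through tests ``is $X^g=X$?''. Consequently, with tests ``is $X^g=Y$?'' also allowed, one can decide in the same time whether two cyclic objects $X,Y$ are isomorphic, and find an isomorphism if there is one. On a set of integers $n$ of density one the running time is polynomial.
\end{thm}

Since $a(n)=O(\log n)$, the time is quasipolynomial for every $n$. It is polynomial for all prime powers and all square-free $n$, and more generally whenever the odd primes occur in $n$ with bounded exponents. We do not know whether it can be made polynomial for every $n$.

An object may itself be an orbit of a group of local transformations. So the theorem also covers equivalences that are not just permutations.

\begin{cor}\label{cor}
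Each of the following problems can be solved in time $n^{O(a(n)^3)}$ times a polynomial in the input length.
\begin{enumerate}[(i)]
\item Equivalence under ${\rm GL}(h,q)\wr\sym(n)$ of two cyclic $\F_q$-linear codes in $(\F_q^h)^n$.
\item Equivalence of two shift-invariant stabilizer states on $n$ qubits under local Clifford operations and permutations of the qubits.
\item Permutation equivalence of two cyclic linear codes over $\Z_N$, or of two cyclic lattices in $\Z^n$.
\item Conjugacy in $\sym(n)$ of two permutation groups, each normalized by a given full cycle.
\item Equivalence under permutations of the variables of two shift-invariant integer polynomials in $n$ variables given by arithmetic circuits. Here the algorithm is randomized.
\end{enumerate}
\end{cor}

The algorithm is adaptive: its later tests depend on the earlier answers. This cannot be avoided, because solving sets for a whole class, as in \cite{mu04,mu11}, may have to be exponentially large.

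\begin{thm}\label{solving}
Let $n\geq 8$ be a power of $2$. Every solving set for the class of linear codes of length $n$ over $\Z_n$ has at least $2^{n/8-4}$ elements.
\end{thm}

For these $n$ the algorithm of Theorem~\ref{main} is polynomial. Two natural strengthenings of Theorem~\ref{main} are false.

\begin{thm}\label{limits}
Consider deterministic algorithms that use objects only through equality tests.
\begin{enumerate}[(i)]
\item For $n=8\cdot3^k$, $k\ge1$, computing $\aut(X)$ for a cyclic object $X$ requires at least $2^{n/12}-1$ tests in the worst case.
\item For a prime $p$, deciding isomorphism of two objects invariant under the regular group $\Z_p^3$ requires at least $p^p$ tests in the worst case.
\end{enumerate}
\end{thm}

To prove Theorem~\ref{main} we enlarge a known subgroup of $\aut(X)$, starting from $\sg{c}$, until it meets every conjugacy class of full cycles. The examples behind Theorem~\ref{limits}(i) show that one cannot try all minimal overgroups. Instead we pass at once over all composition factors on which certain elements have no fixed vectors. Two bounds on spaces of cocycles (Lemmas~\ref{same} and~\ref{larger}) show that there are few ways to do so.

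The classification of finite simple groups enters only through Theorem~\ref{muz} below. It is not needed when $n$ is a prime power.

{\bf Notation.} Permutations act on the right. Abelian normal sections are written additively and regarded as left modules, with $g$ acting as $v\mapsto gvg^{-1}$. We write $\bC_P(x)$ for the set of fixed points of $x$ in a group or module $P$, and put $C=\sg{c}$.

Let $n=n_1\cdots n_\nu$, where $n_j=p_j^{a_j}$ and $p_1<\dots<p_\nu$ are primes. We identify $\Omega$ with $\Omega_1\times\dots\times\Omega_\nu$, where $\Omega_j=\Z_{n_j}$, and write $\Omega_{<j}$ and $\Omega_{\le j}$ for the products of the first $j-1$ and the first $j$ factors. For a full cycle $d$, its $p_j$-part is $d_j$, and $d_{<j}=d_1\cdots d_{j-1}$. Thus $c_j$ adds $1$ to the $j$-th coordinate.

\section{Preliminaries}

\subsection{Full cycles}
We use the following result of Muzychuk \cite[Theorems 1.8 and 4.9]{mu99}; see also \cite[Section 4]{dobson}.

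\begin{thm}\label{muz}
Let $C\le G\le\sym(\Omega)$. Every full cycle of $G$ has a $G$-conjugate $d$ such that $\sg{c,d}$ is solvable and permutes the fibres of each projection $\Omega\to\Omega_{\le j}$.
\end{thm}

Write a point of $\Omega_j$ by its digits $\xi_0,\dots,\xi_{a_j-1}\in\F_p$ to the base $p=p_j$. Consider the permutations
\begin{equation}\label{local}
\xi_s\mapsto\lambda_s\xi_s+f_s(\xi_0,\dots,\xi_{s-1})\qquad(0\le s<a_j),
\end{equation}
where $\lambda_s\in\F_p^*$ and the functions $f_s$ are arbitrary. Those with all $\lambda_s=1$ form a Sylow $p$-subgroup $W_j$ of $\sym(\Omega_j)$ containing the shift \cite{kal}, and all of them form the normalizer of $W_j$. Taking the tuple $(\lambda_s)$ is a homomorphism of this normalizer onto $T_j=(\F_p^*)^{a_j}$. A full cycle of $\Omega_j$ lies in only one Sylow $p$-subgroup, since it determines the blocks and the group of order $p$ that permutes the maximal sub-blocks of each block.

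\subsection{Coprime action and cocycles}
We use the following standard facts \cite{huppert}. If $x$ acts on a group $P$ of order coprime to its own, then an equivariant epimorphism $P\to Q$ maps $\bC_P(x)$ onto $\bC_Q(x)$. Hence $|\bC_P(x)|$ is multiplicative along invariant subnormal series, and the fixed space of a sum of submodules is the sum of their fixed spaces. If $K$ is a solvable normal subgroup, then two elements that are congruent modulo $K$ and have orders coprime to $|K|$ are conjugate under $K$.

Let $A\le B$ and let $E$ be an $\F_pB$-module. We denote by $Z(B,A;E)$ the space of maps $\delta:B\to E$ that satisfy $\delta(gh)=\delta(g)+g\delta(h)$ and vanish on $A$. For such a map
\begin{equation}\label{conj}
\delta(gbg^{-1})=g\delta(b),\qquad \delta(bgb^{-1})=(1-bgb^{-1})\delta(b)\qquad(g\in A,\ b\in B).
\end{equation}
In an extension of $E$ by $B$, the complements to $E$ that contain a given lift of $A$, if there are any, are in bijection with $Z(B,A;E)$. If $H\le B$ is a $p'$-group, then there is $u\in E$ with $\delta(h)=(h-1)u$ for all $h\in H$.

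\subsection{Algorithms}\label{alg}
In a solvable permutation group one can compute in polynomial time kernels of actions, presentations and centralizers \cite{luks93}, and a Hall $\pi$-subgroup containing a given $\pi$-subgroup \cite{KT}. The complements mentioned above are found from a presentation by solving linear equations \cite{CNW}. All our modules have dimension at most $n$ over a field $\F_p$ with $p\le n$.

\section{Proof of main results}

\subsection{Fusion control}
Let $\Lambda$ be the iterated wreath product of the groups \eqref{local}. Its elements $g$ change the $j$-th coordinate of a point $\omega$ by a permutation \eqref{local} that depends only on the earlier coordinates. Let $\tau(g,\omega)\in T=T_1\times\dots\times T_\nu$ collect all the multipliers of these permutations. Then
$$\tau(gh,\omega)=\tau(g,\omega)\,\tau(h,\omega^g),\qquad\tau(c,\omega)=1.$$
Let $T^{(j)}$ be the Sylow $p_j$-subgroup of $T$, and let $\sigma_j(g,\omega)\in T^{(j)}$ be the $p_j$-part of $\tau(g,\omega)$. We define $\Gamma$ as the set of all $g\in\Lambda$ such that $\tau(g,\cdot)=\prod_j\sigma_j(g,\cdot)$ and each $\sigma_j(g,\cdot)$ is a function on $\Omega_{\le j}$. It is a solvable group containing $C$.

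\begin{prop}\label{control}
If $C\le G\le\sym(\Omega)$, then every full cycle of $G$ is $G$-conjugate to an element of $\Gamma$.
\end{prop}

\begin{proof}
Take a conjugate $d$ as in Theorem~\ref{muz}. In a solvable group every Sylow basis of a subgroup extends to one of the group, and all Sylow bases are conjugate \cite[VI.2]{huppert}. So after a further conjugation inside $\sg{c,d}$, the group $\sg{c_j,d_j}$ is a $p_j$-group for every $j$.

The orbits of both $c_j$ and $d_j$ on $\Omega_{\le j}$ are the fibres over $\Omega_{<j}$. Hence $d_j$ acts on each fibre as a full cycle belonging to $W_j$. As $d$ commutes with $d_j$, the map induced by $d$ from one fibre to another conjugates a full cycle of $W_j$ into $W_j$. This map therefore normalizes $W_j$, and so $d\in\Lambda$.

Let $q$ be a prime and let $\sigma$ be the $q$-part of $\tau$. Suppose that $\sigma(d,\cdot)$ is a function on $\Omega_{\le i}$ and that $p_i\ne q$. We claim that it is a function on $\Omega_{<i}$. Indeed, $\sigma(g,\cdot)$ is a function on $\Omega_{\le i}$ for all $g\in\sg{c,d}$. Given $\omega\in\Omega_{\le i}$, choose $k$ so that $d_ic_i^k$ fixes $\omega$. On the stabilizer of $\omega$ in the $p_i$-group $\sg{c_i,d_i}$, the map $\sigma(\cdot,\omega)$ is a homomorphism into a $q$-group. So $\sigma(d_i,\omega)=\sigma(d_ic_i^k,\omega)=1$. Now
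$$\sigma(d,\omega^{d_i})=\sigma(d_id,\omega)=\sigma(dd_i,\omega)=\sigma(d,\omega),$$
which proves the claim.

Apply the claim for $i=\nu,\nu-1,\dots$. If $q=p_j$, it shows that $\sigma(d,\cdot)$ is a function on $\Omega_{\le j}$. If $q\nmid n$, it shows that $\sigma(d,\cdot)$ is constant, and the constant is $1$ because $d^n=1$.
\end{proof}

\subsection{Layers}
For $1\le j\le\nu+1$ let $\Gamma^j$ consist of the $g\in\Gamma$ that act trivially on $\Omega_{<j}$ and satisfy $\sigma_i(g,\cdot)=1$ for $i<j$. These are normal subgroups, with $\Gamma^1=\Gamma$ and $\Gamma^{\nu+1}=1$. The prime divisors of $|T_j|$ are smaller than $p_j$, so $\Gamma^j$ changes the $j$-th coordinate only by elements of $W_j$.

Fix $j\le\nu$, and put $p=p_j$ and $M=\Omega_{<j}$. We descend from $\Gamma^j$ to $\Gamma^{j+1}$ by first requiring the digits $\xi_0,\xi_1,\dots$ of the $j$-th coordinate to be fixed, one at a time, and then requiring the values of $\sigma_j$ to lie in the successive terms of a composition series of $T^{(j)}$. Doing this for all $j$ gives a normal series of $\Gamma$. Its factors between $\Gamma^j$ and $\Gamma^{j+1}$ are the \emph{layers of level $j$}. The layers $U$ have characteristics $p_U$ with
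\begin{equation}\label{size}
\prod_U p_U\le n|T|\le n^2 .
\end{equation}
Note that $\Gamma^j$ is a normal Hall $\{p_j,\dots,p_\nu\}$-subgroup of $\Gamma$.

For a layer $U=K/K'$ and a subgroup $B$, we write $B_U$ for the image of $B\cap K$ in $U$. Each term $K$ is the kernel of an action on a quotient of $\Omega$ together with sets $\Omega_{\le i}\times(T^{(i)}/T')$. So every $\Gamma/K$ is a permutation group of polynomial degree, and Section~\ref{alg} applies to it.

An element of a layer $U$ of level $j$ is recorded by the function that it adds to a digit $\xi_e$, or by its function $\sigma_j$, in which case we put $e=a_j$. Thus $U$ is the space of all functions $M\times\F_p^e\to\F_p$. Let $\lambda_s(g)$ be the function on $M$ that gives the multiplier of $g$ at the digit $\xi_s$. The action of $\Gamma$ on $U$ is
$$(gv)(\omega,\xi)=\chi(g)(\omega)\,v\big((\omega,\xi)^g\big),$$
where $\chi(g)=\lambda_e(g)^{-1}$ if $e<a_j$, and $\chi(g)$ is the constant function $\one$ if $e=a_j$. We shall often use that a monomial transformation that permutes the coordinates transitively has a fixed space of dimension at most $1$.

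We filter $U$ by Kaloujnine's height \cite{kal}. For $0\le i<p^e$ with base $p$ digits $i_s$, put $\xi^i=\prod_s\xi_s^{i_s}$. Let $U_i$ be spanned by the functions $f(\omega)\xi^k$ with $k\le i$, and let $U_{-1}=0$. The \emph{coefficient} of an element of $U_i$ is the function $f\in\F_p^M$ that multiplies $\xi^i$. Taking coefficients identifies $U_i/U_{i-1}$ with $\F_p^M$.

\begin{lem}\label{degree}
Let $U$ be a layer of level $j$, let $z=c_j$ and let $g\in\Gamma$.
\begin{enumerate}[(i)]
\item Each $U_i$ is a submodule, and $g$ acts on $U_i/U_{i-1}$ by $(gf)(\omega)=\chi_i(g)(\omega)f(\omega^g)$, where $\chi_i(g)=\chi(g)\prod_s\lambda_s(g)^{i_s}$. We have $\chi_i(g)=\one$ if $g\in C\Gamma^j$ or if $\gcd(p-1,n)=1$.
\item Let $i\ge1$ and $p^s\,\|\,i$. Then $\chi_{i-1}(g)=\lambda_s(g)^{-1}\chi_i(g)$. The operator $gzg^{-1}-1$ maps $U_i$ into $U_{i-1}$ and multiplies the coefficient by $\kappa_i\lambda_s(g)^{-1}$, where $\kappa_i\in\F_p^*$ does not depend on $g$.
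\end{enumerate}
\end{lem}

\begin{proof}
Substitute \eqref{local} into $\xi^i$ and expand. In any term other than the leading one, consider the largest $s$ for which $f_s$ is used. The exponent of $\xi_s$ has dropped and the later exponents are unchanged. This gives (i).

The element $z$ acts on the functions on $\Z_{p^e}$ as a single Jordan block, which gives (ii) for $g=1$. The number $i-1$ is obtained from $i$ by lowering the digit $i_s$ by one and changing the lower digits from $0$ to $p-1$. Hence $\chi_{i-1}(g)/\chi_i(g)=\lambda_s(g)^{-1}$. Conjugating $z-1$ by $g$ now gives (ii) in general.
\end{proof}

By (i), each $U_i/U_{i-1}$ is the regular module of the cyclic $p'$-group $\sg{c_{<j}}$. For this group it is therefore semisimple and multiplicity-free. If $E$ is a quotient of $U$, then $E_i$ denotes the image of $U_i$.

\subsection{Saturated subgroups}
An element of $\Gamma$ is a \emph{partial cycle of level $j$} if it induces a full cycle on $\Omega_{<j}$ and its order involves only the primes $p_1,\dots,p_{j-1}$. The partial cycles of level $\nu+1$ are the full cycles in $\Gamma$. The next lemma is the usual lifting of conjugacy classes \cite{MN}; compare \cite[Theorem 6.3]{EP}.

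\begin{lem}\label{list}
Given $A\le\Gamma$ and $j$, one can list in polynomial time at most $n^2$ partial cycles of level $j$ in $A$ that represent all their $A$-classes.
\end{lem}

\begin{proof}
We keep a list that represents these classes modulo $K$, as $K$ descends from $\Gamma$ to $\Gamma^j$. At a layer $U=K/K'$, discard the members that are intransitive on the domain of the functions in $U$. Replace each remaining member $g$ by the elements $vg$, where $v\in A\cap K$ runs over representatives of $A_U/(g-1)A_U$. There are $|\bC_{A_U}(g)|\le p_U$ of them. At the end, discard the members that are intransitive on $\Omega_{<j}$ and replace the others by their $\{p_1,\dots,p_{j-1}\}$-parts. Two partial cycles of level $j$ that are congruent modulo $A\cap\Gamma^j$ are $A$-conjugate, so the list is complete. Its size is bounded by \eqref{size}.
\end{proof}

Let $C\le A\le G\le\Gamma$. We call $A$ \emph{saturated} in $G$ if $\bC_{A_U}(x)=\bC_{G_U}(x)$ whenever $x\in A$ is a partial cycle and $U$ is a layer of the same level.

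\begin{lem}\label{saturated}
If $A$ is saturated in $G$, then every full cycle of $G$ is $G$-conjugate to an element of $A$.
\end{lem}

\begin{proof}
Let $d\in G$ be a full cycle with $x=d_{<j}\in A$; this holds trivially for $j=1$. By saturation, $x$ has the same centralizer in the images of $A\cap\Gamma^j$ and of $G\cap\Gamma^j$ modulo $\Gamma^{j+1}$. By coprime action there is a $p_j$-element $y\in A$ that commutes with $x$ and is congruent to $d_j$ modulo $\Gamma^{j+1}$. The elements $xy$ and $xd_j$ are conjugate under $G\cap\Gamma^{j+1}$. So $d$ can be replaced by a conjugate with $d_{<j+1}\in A$, and the lemma follows by induction.
\end{proof}

Fix $A$ with $C\le A\le\Gamma$ and a partial cycle $x\in A$ of level $j\le\nu$. Put $x_U=x$ for the layers of level $j$, and $x_U=c_{<l}$ for the layers of level $l>j$. The \emph{excess} of a group $B\ge A$ in a layer $U$ is
$$\dim\bC_{B_U}(x_U)-\dim\bC_{A_U}(x_U).$$
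Consider the groups $B$ with $A\le B\le A\Gamma^j$ that have excess $1$ in one layer of level $j$ and excess $0$ in all other layers of level at least $j$. The minimal ones are called \emph{steps} for $(A,j,x)$. For a term $K\le\Gamma^j$ of the series, steps in $\Gamma/K$ are defined in the same way, using the layers above $K$. We keep the notation $A$, $\Gamma^j$, $x$ for images in quotients.

\begin{lem}\label{exists}
If $A$ is not saturated in $G$, then $G$ contains a step for some $(A,j,x)$, where $x$ belongs to the list of Lemma~\ref{list}.
\end{lem}

\begin{proof}
Let $j$ be the largest level at which saturation fails. It then fails for some $x$ in the list. Let $U$ be the lowest layer in which $G$ has positive excess; by the choice of $j$ it has level $j$. Let $i$ be least such that $G_U\cap U_i$ contains an $x$-fixed vector outside $A_U$, and let $K$ be the preimage of $U_i$ in $\Gamma$. The fixed space of $x$ in $U_i/U_{i-1}$ has dimension at most $1$. So $A(G\cap K)$ has excess $1$ in $U$ and excess $0$ elsewhere, and it contains a step.
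\end{proof}

\subsection{Two bounds on cocycles}
In this subsection $B$ is a step in $\Gamma/K$, and $U=K/K'$ is the next layer. Further, $N$ is a $B$-submodule of $U$, and we put $E=U/N$ and $Z=Z(B,A;E)$.

\begin{lem}\label{same}
If $U$ has level $j$, then $\dim Z\le1$.
\end{lem}

\begin{proof}
Put $p=p_j$, $z=c_j$ and $P=B\cap\Gamma^j$. Then $P$ is a $p$-group and $|\bC_P(x):\bC_{P\cap A}(x)|=p$. Regard $P$ as a group with operator group $A$. Exactly one of its composition factors above $P\cap A$ has nonzero $x$-fixed vectors. By the Jordan--H\"older theorem the isomorphism type $V$ of this factor does not depend on the series. Choose $y\in\bC_P(x)\setminus A$. By minimality $B=\sg{A,y}$, so an element $\delta\in Z$ is determined by $\delta(y)$. This vector is fixed by $x$, by \eqref{conj}.

Let $\delta\ne0$. The sets $P_i=\{b\in P:\delta(b)\in E_i\}$, $i\ge-1$, are $A$-invariant subgroups containing $P\cap A$. Since $P$ acts trivially on $E_i/E_{i-1}$, the map $\delta$ induces an $A$-isomorphism of $P_i/P_{i-1}$ onto a submodule $\Delta_i$ of $E_i/E_{i-1}$. Hence exactly one $\Delta_i$ has nonzero $x$-fixed vectors, namely the one with $\delta(y)\in E_i\setminus E_{i-1}$. Call this index $i(\delta)$. As $A$ acts on $\Delta_{i(\delta)}$ through a $p'$-group, this module contains a copy of $V$.

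For $b\in P_i$ we have $\delta(bzb^{-1})=(1-bzb^{-1})\delta(b)$. So Lemma~\ref{degree}(ii) gives
\begin{equation}\label{down}
(z-1)\Delta_i\subseteq\Delta_{i-1}\qquad(i\ge1).
\end{equation}

Suppose that $\delta,\delta'\in Z$ are nonzero and $i=i(\delta)<i'=i(\delta')$. Take copies $V\subseteq\Delta_i$ and $V'\subseteq\Delta'_{i'}$. The operator $(z-1)^{i'-i}$ induces a surjection $E_{i'}/E_{i'-1}\to E_i/E_{i-1}$ of multiplicity-free semisimple $\sg{c_{<j}}$-modules. The modules $V$ and $V'$ have the same constituents for this group, so $V'$ is mapped onto $V$. By \eqref{down}, $V\subseteq\Delta'_i$. Then both $\Delta'_i$ and $\Delta'_{i'}$ have nonzero $x$-fixed vectors, a contradiction.

Thus $i(\delta)$ has the same value $i$ for all $\delta\ne0$. So $\delta\mapsto\delta(y)+E_{i-1}$ embeds $Z$ in the fixed space of $x$ on $E_i/E_{i-1}$, which has dimension at most $1$.
\end{proof}

\begin{lem}\label{larger}
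If $U$ has level $l>j$, then $\dim Z\le4a_l^3$. If moreover $\gcd(p_l-1,n)=1$, then $Z=0$.
\end{lem}

\begin{proof}
Put $p=p_l$, $z=c_l$, $c'=c_{<l}$, $M=\Omega_{<l}$ and $P=B\cap\Gamma^l$. Then $P$ is a normal Sylow $p$-subgroup of $B$. As $B$ has no excess at level $l$,
\begin{equation}\label{cent}
\bC_P(c')\le A .
\end{equation}
Choose a Hall $p'$-subgroup of $A$ containing $c'$ and extend it to a Hall $p'$-subgroup $H$ of $B$. The groups $\sg{A,H}$ and $B$ agree modulo $\Gamma^l$, so $B=\sg{A,H}$ by minimality.

For $\delta\in Z$ there is $\bar u\in E$ with $\delta(h)=(h-1)\bar u$ on $H$. This vector is fixed by $c'$, and $\delta\mapsto\bar u+\bC_E(H)$ is linear and injective. If $\delta\neq0$, let its \emph{degree} be the least $i$ for which $\bar u$ can be chosen in $E_i$. Let $I$ be the set of degrees that occur. The fixed space of $c'$ in $U_i/U_{i-1}$ is spanned by $\one$, so $\dim Z\le|I|$. We may assume that $I\ne\emptyset$.

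Let $\delta$ have degree $i$. Then $\delta$ takes its values in $E_i$. After scaling $\delta$, we can lift $\bar u$ to a $c'$-fixed element $u\in U_i$ with coefficient $\one$. We have
\begin{equation}\label{nontriv}
\chi_i(h)\ne\one\quad\text{for some }h\in H,
\end{equation}
for otherwise subtracting the $H$-average of $u$ would lower the degree. By Lemma~\ref{degree}(i) this proves the second assertion.

Similarly, $N\cap U_i$ has no element with coefficient $\one$. Let $k_0$ be the least $k$ for which $N\cap U_k$ has no such element, so that $k_0\le\min I$. By Lemma~\ref{degree}(ii), every $k\ge k_0$ has the same property. Write $\Sigma f$ for the sum of the values of $f\in\F_p^M$, and note that $\Sigma\one=|M|\ne0$.

\medskip\noindent
{\it Claim 1. Let $k\ge k_0$ and let $v\in U_k$ have coefficient $f$. If the image of $v$ in $E$ lies in $\delta(P)+E_{k-1}$, then $\Sigma f=0$.}

The elements $b\in P$ with $\delta(b)\in E_k$ form a $c'$-invariant subgroup. On it $\delta$ induces a $c'$-equivariant homomorphism to $E_k/E_{k-1}$. By \eqref{cent} and coprime action, the image has no nonzero $c'$-fixed vector. It contains the sum of the $\sg{c'}$-conjugates of the image of $v$, which is $(\Sigma f)\one$. Since $k\ge k_0$, this forces $\Sigma f=0$.

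\medskip
Let $V_k$ be the span of the functions $\chi_k(h)$, and let $F_s$ be the span of the functions $\lambda_s(h)^{-1}$, where $h\in H$. Each of these is the submodule generated by $\one$ in a monomial $H$-module $\F_p^M$, on which $c'$ acts by permuting $M$. Such a module is semisimple, and its $c'$-fixed vectors are the multiples of $\one$. So $\one$ lies in one irreducible summand, and $V_k$ and $F_s$ are irreducible. They have the nonzero matrix coefficients $h\mapsto\Sigma\chi_k(h)$ and $h\mapsto\Sigma\lambda_s(h)^{-1}$. Recall that irreducible modules with a common nonzero matrix coefficient are isomorphic.

From now on let $i>k_0$ and $p^s\,\|\,i$. For $h\in H$ put $v_h=(1-hzh^{-1})(h-1)u\in U_{i-1}$. By \eqref{conj} its image in $E$ is $\delta(hzh^{-1})$. By Lemma~\ref{degree} its coefficient is a nonzero scalar multiple of
$$d_h=\lambda_s(h)^{-1}\big(\chi_i(h)-\one\big)=\chi_{i-1}(h)-\lambda_s(h)^{-1}.$$

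\medskip\noindent
{\it Claim 2. $V_{i-1}=F_s$ as subspaces of $\F_p^M$. In particular, $d_h\in F_s$.}

By Claim 1, $\Sigma d_h=0$ for all $h$. So the two $H$-modules have a common nonzero matrix coefficient and are isomorphic. They are then isomorphic $\sg{c'}$-submodules of the multiplicity-free module $\F_p^M$, and hence equal.

\medskip
For $s\le r<e$ let $w_r$ be the largest multiple of $p^{r+1}$ not exceeding $i$.

\medskip\noindent
{\it Claim 3. There is a $B$-submodule $S$ of $U_i$ that contains $(z-1)^{p^r}v_h$ for all $h\in H$, and such that for $k\ge\max(w_r,k_0)$ the coefficients of all elements of $S\cap U_k$ have sum zero.}

On $E'=E_i/E_{w_r-1}$ the group $P$ acts only through its action on the digits $\xi_0,\dots,\xi_r$. On these digits $\zeta=z^{p^r}$ adds $1$ to $\xi_r$, so $\zeta$ commutes with $P$ on $E'$. Let $P_0$ be the kernel of the action of $P$ on $E'$. Then $\delta$ induces a $B$-equivariant homomorphism $P_0\to E'$. Let $S$ be the preimage in $U_i$ of its image. The assertion about sums follows from Claim 1. For $b\in P$ the commutator $\zeta b\zeta^{-1}b^{-1}$ lies in $P_0$, and since $\delta(\zeta)=0$, its image in $E'$ is
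$$\zeta\delta(b)+b\delta(b^{-1})=(\zeta-1)\delta(b)=(z-1)^{p^r}\delta(b).$$
It remains to take $b=hzh^{-1}$.

\medskip\noindent
{\it Claim 4. There is no $i'\in I$ with $\max(w_s,k_0)<i'<i$ and $p^s\,\|\,i'$.}

Suppose that there is one, and take $S$ from Claim 3 with $r=s$. As $i-i'\ge p^s$, the module $S$ contains $(z-1)^{i-i'}v_h$. So the coefficients of the elements of $S\cap U_{i'-1}$ form an $H$-submodule of $U_{i'-1}/U_{i'-2}$ containing every $d_h$. By Claim 2, applied to both $i$ and $i'$, we have $d_h\in F_s=V_{i'-1}$. Some $d_h$ is nonzero by \eqref{nontriv}, and $V_{i'-1}$ is irreducible. So this submodule contains $\one$, contrary to Claim 3.

\medskip\noindent
{\it Claim 5. For $s<r<e$ we have $i-p^r-p^{s+1}<\max(w_r,k_0)$.}

Suppose not, and put $k=i-p^r-p^{s+1}$. Start with $(z-1)^{p^r}v_h\in S\cap U_{i-p^r-1}$ and descend to $U_k$ one index at a time. Among the integers $k+1,\dots,i-p^r-1$, exactly $p-2$ are divisible by $p^s$ and not by $p^{s+1}$. At these indices apply $hzh^{-1}-1$, and at the others apply $z-1$. By Lemma~\ref{degree}(ii) we obtain an element of $S\cap U_k$ whose coefficient is a nonzero scalar multiple of
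$$\lambda_s(h)^{-(p-2)}d_h=\chi_i(h)-\one .$$
By Claim 3, $\Sigma\chi_i(h)=|M|$ for all $h\in H$. So $V_i$ is the trivial module, contrary to \eqref{nontriv}.

\medskip
We now count the elements $i>k_0$ of $I$. By Claim 4, such an element is determined by $s$ and by its digits in the positions above $s$. Let $\rho$ be the highest position in which the digits of $i$ and $k_0$ differ. If $\rho\le s$, then the digits of $i$ above $s$ are those of $k_0$.

Let $\rho>s$. Then $w_\rho\le k_0$, and Claim 5 gives $i<k_0+2p^\rho$. So there are at most two choices for the digit $i_\rho$. If $i$ has a nonzero digit strictly between the positions $s$ and $\rho$, let $r$ be the highest such position. Then $w_r>k_0$, and Claim 5 gives $i-w_r<p^r+p^{s+1}$. So $i_r=1$, and all other digits strictly between $s$ and $\rho$ vanish. Altogether $|I|\le1+e(1+2e^2)\le4a_l^3$.
\end{proof}

\subsection{Listing the steps}
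For a layer $U$ of level $l$ put $\epsilon_U=1$ if $\gcd(p_l-1,n)=1$, and $\epsilon_U=4a_l^3$ otherwise. By \eqref{size},
$$Q(n):=\prod_Up_U^{\epsilon_U}\le n^{8a(n)^3}.$$

\begin{prop}\label{steps}
All steps for $(A,j,x)$ can be listed in time $n^{O(1)}Q(n)$.
\end{prop}

\begin{proof}
There are no steps in $\Gamma/\Gamma^j$. Let $U=K/K'$ be a layer of level $l\ge j$, put $p=p_l$, and suppose that the steps in $\Gamma/K$ have been listed. We first list subgroups $L$ of $\Gamma/K'$ that have the excesses required of a step, in such a way that every step $B$ in $\Gamma/K'$ lies in one of them. There are two cases.

Suppose that the excess of $B$ is in $U$. By minimality $B=AV$, where the $A$-module $V=B\cap U$ is generated by $A_U$ and $\bC_V(x)$. Let $N$ be the largest $A$-submodule of $U$ that contains $A_U$ and has the same $x$-fixed vectors. Every nonzero submodule of $U/N$ has a nonzero $x$-fixed vector. The module $(V+N)/N$ is generated by its one-dimensional fixed space, so it is irreducible. Now $U/N$ is a cyclic $\F_pC$-module. It therefore has at most $n$ irreducible $C$-submodules, which are found by factoring a polynomial over $\F_p$, and every irreducible $A$-submodule $V'/N$ is generated by one of them. We list the groups $L=AV'$, of which there are at most $n$.

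Suppose that the excess of $B$ is in a higher layer. Then the image $\bar B$ of $B$ is a step in $\Gamma/K$. The $\bar B$-submodule $B\cap U$ contains $A_U$ and has the same $x_U$-fixed vectors. Let $N$ be the largest submodule with these properties. Then $BN/N$ is a complement to $U/N$ in the preimage of $\bar B$ taken modulo $N$, and it contains $AN/N$. For each listed $\bar B$ for which $N$ exists, we list all groups $L$ such that $L/N$ is such a complement. By Lemmas~\ref{same} and~\ref{larger} there are at most $p^{\epsilon_U}$ of them.

In both cases $N$ is found by linear algebra. Let $N_0$ be the submodule generated by $A_U$. Then $N$ exists if and only if $N_0$ has no $x_U$-fixed vectors outside $A_U$, and in that case $N$ is the largest submodule contained in $N_0+(x_U-1)U$.

Each listed group $L$ contains a step $B$. We show that $B$ is unique and can be computed from $L$. If $l=j$, then $x$ has centralizers of equal order in the $p$-groups $B\cap\Gamma^j$ and $L\cap\Gamma^j$. By minimality,
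$$B=\sg{A,\bC_{L\cap\Gamma^j}(x)}.$$
If $l>j$, let $H_A$ be a Hall $p'$-subgroup of $A$ containing $c_{<l}$. By the minimality of $\bar B$, the group $B$ maps onto $\bar B$. So it contains a Hall $p'$-subgroup $H\ge H_A$ of $L$, and $B=\sg{A,H}$ by minimality. Any two Hall $p'$-subgroups of $L$ containing $H_A$ are conjugate by an element of the normal Sylow $p$-subgroup of $L$, and this element centralizes $H_A$. It therefore centralizes $c_{<l}$ and lies in $A$. So $B=\sg{A,H}$ for every choice of $H$.

If $\Gamma/K$ has $m$ steps, then $\Gamma/K'$ thus has at most $n+p^{\epsilon_U}m$. By Section~\ref{alg}, each group takes polynomial time to process. There are $O(\log n)$ layers, and the proposition follows.
\end{proof}

{\sc Proof of Theorem~\ref{main}.} Put $G=\aut(X)\cap\Gamma$ and start with $A=C$. For each $j\le\nu$ and each $x$ in the list of Lemma~\ref{list}, list the steps for $(A,j,x)$ and test whether their generators fix $X$. If some step lies in $G$, replace $A$ by it and repeat. The order of $A$ at least doubles each time, so there are at most $\log_2n!$ replacements. By Proposition~\ref{steps} the total time is $n^{O(1)}Q(n)=n^{O(a(n)^3)}$.

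At the end $A$ is saturated in $G$ by Lemma~\ref{exists}. By Proposition~\ref{control} and Lemma~\ref{saturated}, it meets every conjugacy class of full cycles of $\aut(X)$. Lemma~\ref{list} gives a set $D\subseteq A$ of at most $n^2$ full cycles that represents all these classes. Let
$$S=\{g\in\sym(\Omega):gcg^{-1}\in D\},$$
so that $|S|\le n^3$. An object $X^g$ is cyclic exactly when $gcg^{-1}\in\aut(X)$. In that case $hg\in S$ for some $h\in\aut(X)$, and $X^g=X^{hg}$. So $S$ is a solving set for $X$. We make it minimal by removing repetitions among the objects $X^g$, using that $X^g=X^{g'}$ if and only if $g'g^{-1}$ fixes $X$.

It remains to bound $Q(n)$ for almost all $n$. By \eqref{size}, the levels with $a_l=1$ contribute at most $n^8$. Let $R$ be large and put $y=\log\log R$. For all but $o(R)$ integers $n\le R$, the product of the $n_l$ with $a_l\ge2$ is at most $y$. The Brun--Titchmarsh inequality gives $\sum1/q=O(y/\varphi(k))$, uniformly in $k$, where the sum is over the primes $q\le R$ with $q\equiv1\pmod k$. Sum this with weight $\log p$ over the powers $k$ of the primes $p\le y$. It follows that the logarithm of the $y$-smooth part of $\prod_{q\mid n}(q-1)$ has mean $O(y\log y)$, and so is at most $y^2$ for all but $o(R)$ integers $n\le R$. For $n$ with both properties, the levels with $a_l\ge2$ contribute at most
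$$\sum_{a_l\ge2}4a_l^3\log\big(n_l|T^{(l)}|\big)=O(y^2\log^4y)$$
to $\log Q(n)$. Hence $Q(n)\le n^9$ on a set of density one.\qed

\medskip
{\sc Proof of Corollary~\ref{cor}.} In each case we need a polynomial-time equality test. In (i) the objects are the orbits of ${\rm GL}(h,q)^n$ on codes. A code with its $n$ coordinate projections is a representation of a star quiver. Two codes lie in one orbit exactly when these representations are isomorphic, which is decided by \cite{BL}. In (ii) the objects are the local Clifford classes, and the test is that of \cite{bouchet,VDD}. In (iii) we compare Hermite normal forms. In (iv) we relabel the points so that both cycles become $c$, let $\sym(n)$ act on subgroups by conjugation, and use membership tests. In (v) we use randomized identity testing \cite{schwartz}, repeated often enough to make the total error small.\qed

\subsection{Lower bounds}
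Let $n=4m$ and $R=\Z_4[\mathsf{x}]/(\mathsf{x}^m-1)$. We identify $R$ with the module of functions $\Z_m\to\Z_4$, on which $\mathsf{x}$ acts as the shift. For $v\in R$ let $mv$ be the function $\omega\mapsto m\,v(\omega\bmod m)$ from $\Z_n$ to $\Z_n$. The maps $g_v={\rm id}+mv$ are permutations of $\Z_n$, and $g_vg_w=g_{v+w}$. For an ideal $J$ of $R$, the group $g_J=\{g_v:v\in J\}$ is normalized by $c$.

\medskip
{\sc Proof of Theorem~\ref{solving}.} Put $t=\mathsf{x}-1$. The ring $R$ is local with maximal ideal $(2,t)$. For $w\in R$ consider the $\Z_n$-linear spans
$${\mathcal C}_w=\sg{{\rm id},\ \one,\ m\,twR},\qquad{\mathcal D}_w=\sg{g_w,\ \one,\ m\,twR}.$$
Both are cyclic codes, and ${\mathcal D}_w={\mathcal C}_w\circ g_w$. If ${\mathcal D}_w={\mathcal C}_w\circ s$ for a permutation $s$, then $s={\rm id}\circ s\in{\mathcal D}_w$. So
$$s=\alpha\,{\rm id}+\beta\one+m(\alpha+tr)w$$
for some $\alpha,\beta\in\Z_n$ and $r\in R$. Since $s$ is a permutation, $\alpha$ is odd, and so $\alpha+tr$ is a unit. The permutation $s$ determines $\alpha$ and $\beta$ modulo $m$. Hence it is compatible with at most $16$ ideals $wR$.

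It suffices to exhibit $2^{m/2}$ principal ideals. Take $w=t^{m/2}+2h$, where $h$ is a polynomial in $t$ of degree less than $m/2$ with coefficients $0$ and $1$. If $rw\in2R$, then $r\in(2,t^{m/2})$. Also $(1+t)^m=1$ gives $t^m=2t^{m/2}$. Therefore $wR\cap2R=2t^{m/2}R$, and different $h$ give different ideals.\qed

\medskip
{\sc Proof of Theorem~\ref{limits}.} Every group $G\le\sym(\Omega)$ is the automorphism group of an object, namely of $G$ itself in the class of all right cosets of subgroups.

(i) Here $m=2\cdot3^k$. Since $2$ is a primitive root modulo $3^k$, the ring $R$ has a direct factor $O[\mathsf{y}]/(\mathsf{y}^2-1)$, where $O$ is the Galois ring of characteristic $4$ with residue field of order $2^{n/12}$. This factor contains no nonzero constant function. Put $u=\mathsf{y}+1$, so that $u^2=2u$. For $h\in O/2O$ the module $J_h=O(u+2h)$ is an ideal. Any two of these ideals meet in $J=2uO$, so any two of the groups $Cg_{J_h}$ meet in $Cg_J$. Answer the tests as if $\aut(X)$ were $Cg_J$. Each answer excludes at most one $h$, so after fewer than $2^{n/12}-1$ tests two groups remain possible.

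(ii) We use groups of the kind considered in \cite{EMP}. Let $G$ consist of the permutations
$$(\xi,\eta,\theta)\mapsto(\xi+\alpha,\ \eta+\beta,\ \theta+f(\xi,\eta))$$
of $\F_p^3$, where $\deg f\le p-2$. It contains all translations. For each of the $p^p$ binary forms $w$ of degree $p-1$, the permutation $h_w$ that adds $w(\xi,\eta)$ to $\theta$ normalizes $G$, and the cosets $Gh_w$ are distinct. Let $X$ be the coset $G$. Let $Y$ be either some $Gh_w$, or the point corresponding to $X$ in a second copy of the coset space. In every case $\aut(X)=\aut(Y)=G$, so only the tests $X^g=Y$ carry information. Each negative answer excludes at most one $w$. So $p^p$ tests are needed to conclude that $X$ and $Y$ are not isomorphic.\qed

\begin{thebibliography}{99}

\bibitem{babai} L. Babai, \textit{Isomorphism problem for a class of point-symmetric structures}, Acta Math. Acad. Sci. Hungar. \textbf{29} (1977), 329--336.

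\bibitem{bouchet} A. Bouchet, \textit{An efficient algorithm to recognize locally equivalent graphs}, Combinatorica \textbf{11} (1991), 315--329.

\bibitem{brand} N. Brand, \textit{Isomorphisms of cyclic combinatorial objects}, Discrete Math. \textbf{78} (1989), 73--81.

\bibitem{BL} P.A. Brooksbank, E.M. Luks, \textit{Testing isomorphism of modules}, J. Algebra \textbf{320} (2008), 4020--4029.

\bibitem{CNW} F. Celler, J. Neub\"user, C.R.B. Wright, \textit{Some remarks on the computation of complements and normalizers in soluble groups}, Acta Appl. Math. \textbf{21} (1990), 57--76.

\bibitem{dobson} T. Dobson, \textit{New classes of groups related to algebraic combinatorics with applications to isomorphism problems}, arXiv:2305.11849.

\bibitem{EMP} S. Evdokimov, M. Muzychuk, I. Ponomarenko, \textit{A family of permutation groups with exponentially many non-conjugated regular elementary abelian subgroups}, arXiv:1609.08467.

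\bibitem{EP} S. Evdokimov, I. Ponomarenko, \textit{Circulant graphs: recognizing and isomorphism testing in polynomial time}, St. Petersburg Math. J. \textbf{15} (2004), 813--835.

\bibitem{GG} K. Guenda, T.A. Gulliver, \textit{On the automorphism groups and equivalence of cyclic combinatorial objects}, arXiv:1207.3132.

\bibitem{huffman} W.C. Huffman, \textit{The equivalence of two cyclic objects on $pq$ elements}, Discrete Math. \textbf{154} (1996), 103--127.

\bibitem{HJP} W.C. Huffman, V. Job, V. Pless, \textit{Multipliers and generalized multipliers of cyclic objects and cyclic codes}, J. Combin. Theory (A) \textbf{62} (1993), 183--215.

\bibitem{huppert} B. Huppert, \textit{Endliche Gruppen I}, Springer, Berlin, 1967.

\bibitem{kal} L. Kaloujnine, \textit{La structure des $p$-groupes de Sylow des groupes sym\'etriques finis}, Ann. Sci. \'Ecole Norm. Sup. \textbf{65} (1948), 239--276.

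\bibitem{KT} W.M. Kantor, D.E. Taylor, \textit{Polynomial-time versions of Sylow's theorem}, J. Algorithms \textbf{9} (1988), 1--17.

\bibitem{luks92} E.M. Luks, \textit{Computing in solvable matrix groups}, Proc. 33rd IEEE Symposium on Foundations of Computer Science (1992), 111--120.

\bibitem{luks93} E.M. Luks, \textit{Permutation groups and polynomial-time computation}, in: Groups and Computation, DIMACS Series \textbf{11}, Amer. Math. Soc., 1993, 139--175.

\bibitem{MN} M. Mecky, J. Neub\"user, \textit{Some remarks on the computation of conjugacy classes of soluble groups}, Bull. Austral. Math. Soc. \textbf{40} (1989), 281--292.

\bibitem{mu99} M. Muzychuk, \textit{On the isomorphism problem for cyclic combinatorial objects}, Discrete Math. \textbf{197/198} (1999), 589--606.

\bibitem{mu04} M. Muzychuk, \textit{A solution of the isomorphism problem for circulant graphs}, Proc. London Math. Soc. (3) \textbf{88} (2004), 1--41.

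\bibitem{mu11} M. Muzychuk, \textit{A solution of an equivalence problem for semisimple cyclic codes}, arXiv:1105.4320.

\bibitem{MP1} M. Muzychuk, I. Ponomarenko, \textit{Finding a cycle base of a permutation group in polynomial time}, arXiv:1702.05292.

\bibitem{MP2} M. Muzychuk, I. Ponomarenko, \textit{Testing isomorphism of circulant objects in polynomial time}, arXiv:1812.06246.

\bibitem{palfy} P.P. P\'alfy, \textit{Isomorphism problem for relational structures with a cyclic automorphism}, European J. Combin. \textbf{8} (1987), 35--43.

\bibitem{schwartz} J.T. Schwartz, \textit{Fast probabilistic algorithms for verification of polynomial identities}, J. ACM \textbf{27} (1980), 701--717.

\bibitem{VDD} M. Van den Nest, J. Dehaene, B. De Moor, \textit{Efficient algorithm to recognize the local Clifford equivalence of graph states}, Phys. Rev. A \textbf{70} (2004), 034302.

\end{thebibliography}
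\end{document}
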